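\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\br}[1]{[\![#1]\!]}
\newcommand{\Hg}{$\mathbf{(A_\Phi)}$}
\newcommand{\HX}{$\mathbf{(A_X)}$}
\newcommand{\Ht}{$\mathbf{(A_\pi)}$}
\newcommand{\HXp}{$\mathbf{(A'_X)}$}
\newcommand{\HXppp}{$\mathbf{(A'''_X)}$}
\newcommand{\HK}{$\mathbf{(A_{\cK})}$}
\newcommand{\step}[1]{\medskip\noindent$\blacktriangleright$ \textbf{#1}}

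\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{alg}{Algorithm}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short error analysis for the multilevel approximation\\
of backward stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the non-asymptotic error estimates of Becherer and
Turkedjiev for their multilevel regression scheme for backward stochastic differential
equations, both for general and for indicator bases. It rests on viewing the exact control
variate as an orthogonal projection, and on a trace bound for least squares. Fewer assumptions
are needed, and a weight that is singular at the terminal time disappears. The estimates for $Y$
are recovered in full. The estimates for $Z$ are false in the generality in which they were
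stated. We prove them with two corrections and show by examples that neither can be omitted. In
the standard situations, the corrections change only constants.
\end{abstract}

\section{Introduction}

Multilevel Monte Carlo methods \cite{He,Gi} use coarse time-grids to lower the variance of
simulations on fine ones. Becherer and Turkedjiev \cite{BT} carried this principle over to
regression schemes \cite{GLW,GT} for backward stochastic differential equations (BSDEs). Once the
driver has been split off, the task is to compute
\[
y_i=\E[\Phi(X_N)\,|\,\cF_{t_i}],\qquad
(t_{i+1}-t_i)\,z_i=\E[(W_{t_{i+1}}-W_{t_i})\Phi(X_N)\,|\,\cF_{t_i}]
\]
for a Markov chain $X$ and a Brownian motion $W$. A direct regression for $z_i$ has a response
with variance of order $1/(t_{i+1}-t_i)$. The multilevel scheme subtracts from $\Phi(X_N)$ an
estimate of $y_i$ and a discrete stochastic integral computed on the preceding grid. The main
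results of \cite{BT}, Theorems 3.7 and 3.9, say that the factor $1/(t_{i+1}-t_i)$ then multiplies
only the errors of these two ingredients.

The proof in \cite{BT}, the only one we know of, restarts the forward processes on both grids,
introduces two auxiliary discrete BSDEs, compares them with the chains by a telescoping sum, and
invokes a coupling of the levels. It also introduces auxiliary regressions, which are estimated
with results from \cite{GT,BZG}. We replace all this by two observations.

First, the exact control variate is the image of the coarse payoff under an orthogonal projection
$\Pi$. Since $\Pi$ is a contraction, both discretized payoffs can be exchanged for one and the
same continuous-time payoff. What remains is an It\^o integral whose size is controlled by
the assumptions (Lemma~\ref{lem:proj}). Second, the regression errors are sums weighted by the
diagonal of the least-squares projection matrix, and one inequality bounds such sums for both
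kinds of basis (Lemma~\ref{lem:trace}).

The estimates for $Z$ in \cite{BT} cannot be proved exactly as printed, because they fail in two
situations (Section~\ref{sec:ex}).
\begin{enumerate}
\item The scheme estimates $y_i$ and $z_i$ from the same simulations. This contributes an error
proportional to the dimension $K_Y$ of the basis for $Y$. It is absorbed by the stated bounds if
$K_Y=O(K_Z)$, but not in general.
\item The discretization error of the chain may be concentrated where a Brownian increment is
large. In the theorem for indicator bases this can cost a factor $k$ in one term at level $k$. It
costs nothing under exact simulation, or under the usual $L^4$ rate of the Euler scheme.
\end{enumerate}
Theorems \ref{thm:gen} and \ref{thm:ind} contain these two corrections. They apply to the
unmodified algorithm and need no hypothesis beyond those of \cite{BT}.

Several ingredients are borrowed. The projection property of the discrete $Z$ is classical
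\cite{BoT,Zh}, and regression estimates of it serve as control variates in \cite{BBS}. Centering
the response for $z_i$ appears in \cite{AA}. The trace argument is the standard one for least
squares \cite[Ch.~11]{GKKW}. The conditioning on cells, which \cite{BT} take from \cite{BZG}, and
the cut-off \eqref{eq:cut} for Gaussian weights are used as in \cite{BT}. Resampling the
responses is a version of the usual ghost-sample device. The effect behind the first correction
is known in statistics as own-observation bias \cite{NR}.

\medskip\noindent\textbf{Organization of the paper:}
Section~\ref{sec:ass} lists the assumptions and their first consequences.
Section~\ref{sec:ml} describes the scheme, states and proves the two theorems, and gives the
counterexamples. Section~\ref{sec:concl} compares the estimates with the original ones.

\subsection{Notation and conventions}

We work on $[0,T]$ with a filtration $(\cF_t)$ satisfying the usual conditions and a
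$q$-dimensional $(\cF_t)$-Brownian motion $W$, and write $\E_t=\E[\,\cdot\,|\cF_t]$. Markov
processes have c\`adl\`ag paths. The Euclidean norm is $|\cdot|$, the supremum norm is
$|\cdot|_\infty$, and $\cT_L$ truncates each coordinate to $[-L,L]$. The grid of level $k$ is
$\pi^{(k)}=\{0=t^{(k)}_0<\dots<t^{(k)}_{2^k}=T\}$, with steps $\Delta^{(k)}_i$ and Brownian
increments $\Delta W^{(k)}_i$. We put $\alpha(i)=\lfloor i/2\rfloor$.

\section{Assumptions}\label{sec:ass}

\subsection{General assumptions}

The following conditions, a subset of those in \cite[Section 2.1]{BT}, are in force throughout.
\begin{enumerate}
\item[\Hg] $\Phi:\R^d\to\R$ is measurable and $|\Phi|\le C_\Phi$.

\item[\HX] The $(\cF_s)$-Markov processes $X^{t,x}$, started from $x$ at time $t$, have common
transition operators. For $t\le s\le T$:
\begin{itemize}
\item[(i)] $\E|\Phi(X^{t,x}_T)-\Phi(X^{t,x'}_T)|^2\le C_X|x-x'|^2$ and
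$\E|X^{t,x}_s-x|^2\le C_X(s-t)$;
\item[(ii)] $\Phi(X^{t,x}_T)=\E_s\Phi(X^{t,x}_T)+\int_s^TZ^{t,x}_r\cdot dW_r$, where the
predictable integrand is a version of $v(r,X^{t,x}_r)$ for one measurable function $v$.
\end{itemize}

\item[\Ht] The grids satisfy $t^{(k-1)}_j=t^{(k)}_{2j}$ and
$c_X2^{-k}\le\Delta^{(k)}_i\le C_X2^{-k}$ with $c_X>0$. For a process $Z$ and
$\tau\in\pi^{(k)}$, put
\[
\tilde Z^{(k)}_j=\frac1{\Delta^{(k)}_j}\E_{t^{(k)}_j}\int_{t^{(k)}_j}^{t^{(k)}_{j+1}}Z_s\,ds,
\qquad
\Lambda^{(k)}_\tau(Z)=\sum_{j:\,t^{(k)}_j\ge\tau}\int_{t^{(k)}_j}^{t^{(k)}_{j+1}}
|Z_s-\tilde Z^{(k)}_j|^2ds .
\]
Then $\E\Lambda^{(k)}_\tau(Z^{\tau,x})\le C_X2^{-k}$ for all $k,\tau,x$.

\item[\HXp] The adapted Markov chains $X^{(k,i,x)}$ on $\pi^{(k)}$, started from $x$ at index
$i$, satisfy:
\begin{itemize}
\item[(i)] $\E|\Phi(X^{t,x}_T)-\Phi(X^{(k,i,x)}_{2^k})|^2\le C_X2^{-k}$ for $t=t^{(k)}_i$;
\item[(ii)] $X^{(k,i,x)}_l=V^{(k)}_{j,l}(X^{(k,i,x)}_j)$ for $i\le j\le l$. The random map
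$V^{(k)}_{j,l}$ is $\cG^{(k)}_j\otimes\mathcal B(\R^d)$-measurable, where $\cG^{(k)}_j$ is
independent of $\cF_{t^{(k)}_j}$ and contains $\sigma(\Delta W^{(k)}_r:r\ge j)$.
\end{itemize}
\end{enumerate}
We fix $x_0$ and abbreviate $X^{(k)}=X^{(k,0,x_0)}$, $F=\Phi(X^{0,x_0}_T)$ and
$F_k=\Phi(X^{(k)}_{2^k})$. The pointwise and Lipschitz bounds on $u$ and $v$, the bound on the last step of
the chain, and the coupling of consecutive chains assumed in \cite{BT} will not be needed.

\subsection{Properties derived from the assumptions}

The functions to be approximated are
\[
y^{(k)}_i(x)=\E\Phi(X^{(k,i,x)}_{2^k}),\qquad
z^{(k)}_i(x)=\E[\Delta W^{(k)}_i\Phi(X^{(k,i,x)}_{2^k})]/\Delta^{(k)}_i .
\]
By \HXp(ii), their values at $X^{(k)}_i$ are $\E_{t^{(k)}_i}F_k$ and
$\E_{t^{(k)}_i}[\Delta W^{(k)}_iF_k]/\Delta^{(k)}_i$.

\begin{lemma}\label{lem:apriori}
Let $Z=Z^{r,x}$. Then $|Z|\le C_X$ almost everywhere on $(r,T]\times\Omega$, and
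$\E_\tau\Lambda^{(k)}_\tau(Z)\le C_X2^{-k}$ for every $\tau\ge r$ in $\pi^{(k)}$. Moreover
$|y^{(k)}_i|\le C_\Phi$ and $|z^{(k)}_i|\le C_X+(C_X/c_X)^{1/2}$.
\end{lemma}

\begin{proof}
Write $X=X^{r,x}$ and $u(s,x')=\E\Phi(X^{s,x'}_T)$. By \HX(i), $u(s,\cdot)$ is
$\sqrt{C_X}$-Lipschitz. Hence, for $r\le s<s'$,
\[
\E_s\int_s^{s'}|Z_t|^2dt=\operatorname{Var}(u(s',X_{s'})\,|\,\cF_s)
\le\E_s|u(s',X_{s'})-u(s',X_s)|^2\le C_X^2(s'-s).
\]
So $C_X^2-|Z|^2$ has a nonnegative integral over every predictable rectangle, and is therefore
nonnegative almost everywhere.

By the Markov property, $\Lambda^{(k)}_\tau(Z)$ is a functional of $(X_s)_{s\ge\tau}$ that
depends only on $v$ and the transition operators. Its conditional expectation is thus
$\E\Lambda^{(k)}_\tau(Z^{\tau,x'})$ evaluated at $x'=X_\tau$, and \Ht\ applies.

The bound on $y^{(k)}_i$ is clear. In the definition of $z^{(k)}_i(x)$, replace the payoff by
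$\Phi(X^{t,x}_T)$ with $t=t^{(k)}_i$. By Cauchy--Schwarz and \HXp(i) this changes the value by at
most $(C_X/c_X)^{1/2}$. The new value is an average of $Z^{t,x}$, so its norm is at most $C_X$.
\end{proof}

For $k\ge1$ and $i<2^k$ we use the family of weights
\[
\cW=\{1\}\cup\{(a\cdot\Delta W^{(k)}_i)^2/\Delta^{(k)}_i:\ |a|=1\}.
\]
Each $\omega\in\cW$ is independent of $\cF_{t^{(k)}_i}$, with $\E\omega=1$ and $\E\omega^2\le3$.
Put $\ell_k=2k\ln2$. The Gaussian tail bound gives
$\E(\omega-\ell_k)^+\le\int_{\ell_k}^\infty e^{-s/2}ds=2^{1-k}$, so
\begin{equation}\label{eq:cut}
\E[\omega V]\le\ell_k\E V+2^{1-k}b\qquad\text{for any random variable }0\le V\le b .
\end{equation}
The discretization error will enter through
\[
\rho_{k,i}=2^k\sup_{\omega\in\cW}\E\big[\omega\{(F_k-F)^2+(F_{k-1}-F)^2\}\big].
\]
By \eqref{eq:cut} and \HXp(i), always $\rho_{k,i}\le3C_X\ell_k+16C_\Phi^2$. Under exact
simulation $\rho_{k,i}=0$. By Cauchy--Schwarz, $\rho_{k,i}$ is bounded uniformly whenever
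\begin{equation}\label{eq:L4}
\E|F_k-F|^4=O(4^{-k}).
\end{equation}
This holds, for instance, for Lipschitz $\Phi$ and the Euler scheme of an autonomous Brownian SDE
with Lipschitz coefficients \cite[Ch.~7]{Pa}. We do not assume \eqref{eq:L4}.

\section{Multilevel least-squares Monte Carlo scheme}\label{sec:ml}

\subsection{Preliminaries}

Let $\cK$ be a $K$-dimensional space of measurable functions $\R^d\to\R^p$, and let
$x^1,\dots,x^M$ be sample points. We identify a function with its vector of values at these
points, and put $\|s\|_M^2=M^{-1}\sum_m|s^m|^2$ for $s\in(\R^p)^M$. The least-squares fit to
responses $s$ has the values $Hs$, where $H$ is the orthogonal projection of $(\R^p)^M$ onto the
image of $\cK$. If the fit is not unique as a function, we take the coefficient vector of least
norm. The $p\times p$ diagonal blocks $H_{mm}$ are positive semidefinite, and
$\sum_m\tr H_{mm}\le K$.

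An \emph{indicator space} consists of the functions $\sum_Ac_A\1_A$, $c_A\in\R^p$, where $A$ runs
over $n$ disjoint cells. Then $K=pn$, and $H$ averages within each cell and vanishes outside the
cells.

\subsection{Fully implementable algorithm}

For each $k\ge1$ and $i<2^k$, choose finite-dimensional spaces $\cK_{Y,k,i}$ of real functions
and $\cK_{Z,k,i}$ of $\R^q$-valued functions, square integrable for the law of $X^{(k)}_i$.
Choose truncation levels
\[
C_{z,k,i}\ge|z^{(k)}_i|_\infty\quad\text{with}\quad
\sum_iC_{z,k,i}^2\Delta^{(k)}_i\le C_z^2\quad\text{for all }k .
\]
By Lemma~\ref{lem:apriori} a constant will do. So will the choice
$C(T-t^{(k)}_i)^{(\theta-1)/2}$, $\theta\in(0,1]$, made in \cite{BT}, for which
$C_z^2=C^2T^\theta/\theta$. Level $k$ uses a \emph{cloud} of $M_k$ independent copies of
$(X^{(k)},X^{(k-1)},\Delta W^{(k)})$. The clouds are independent of each other and of the
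processes of Section~\ref{sec:ass}. Sums $\sum_j$ run over $\alpha(i)<j<2^{k-1}$ from now on.

\begin{alg}[{\cite[Algorithm 2]{BT}}]\label{alg}
At level $0$, take the sample means of $F_0$ and $W_TF_0/T$. For $k\ge1$ and $i<2^k$, perform two
regressions on $X^{(k)}_i$ over the cloud of level $k$:
\begin{enumerate}
\item fit $S=F_k-\sum_jz^{(k-1,M)}_j(X^{(k-1)}_j)\cdot\Delta W^{(k-1)}_j$ in $\cK_{Y,k,i}$, and
apply $\cT_{C_\Phi}$ to obtain $y^{(k,M)}_i$;
\item fit $\big(S-y^{(k,M)}_i(X^{(k)}_i)\big)\Delta W^{(k)}_i/\Delta^{(k)}_i$ in $\cK_{Z,k,i}$,
and apply $\cT_{C_{z,k,i}}$ to obtain $z^{(k,M)}_i$.
\end{enumerate}
\end{alg}

The mean squared errors at level $0$ are at most $C_\Phi^2/M_0$ and $qC_\Phi^2/(TM_0)$. They do
not propagate, because the sum in $S$ is empty for $k=1$.

\subsection{Error analysis}

Fix $k\ge1$ and $i<2^k$. Write $M=M_k$ and $\Delta=\Delta^{(k)}_i$, and let $K_Y,K_Z$ be the
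dimensions of the two spaces. The errors on the cloud and under the true law, and the error of best
approximation, are
\begin{gather*}
\cE(Y,k,i)=\E\|y^{(k)}_i-y^{(k,M)}_i\|_M^2,\qquad
\bar\cE(Y,k,i)=\E|(y^{(k)}_i-y^{(k,M)}_i)(X^{(k)}_i)|^2,\\
T_Y=\inf_{\phi\in\cK_{Y,k,i}}\E|(y^{(k)}_i-\phi)(X^{(k)}_i)|^2,
\end{gather*}
and likewise for $Z$. Put $C_0=24(C_X+C_X^3)$.

\begin{theorem}[General bases]\label{thm:gen}
Suppose that
\begin{enumerate}
\item[\HXppp] the chains $X^{(l)}$, $l\ge0$, agree at common grid points.
\end{enumerate}
Set $\delta=1$, $\sigma^2=C_02^{-k}$ and
\[
e_Y=\E|y^{(k)}_i-y^{(k,M)}_i|_\infty^2,\qquad
e_Z=e_Z^*=\sum_j\E|z^{(k-1)}_j-z^{(k-1,M)}_j|_\infty^2\,\Delta^{(k-1)}_j .
\]
Then
\begin{align}
\cE(Y,k,i)&\le T_Y+\frac{2\delta K_Y}{M}\big(C_02^{-k}+e_Z\big),\label{eq:Y}\\
\cE(Z,k,i)&\le T_Z+\frac{2\delta K_Z}{\Delta M}\big(2\sigma^2+e_Y+e_Z^*\big)
+\frac{32q\delta K_Y}{\Delta M}\big(\sigma^2+e_Y+e_Z^*\big).\label{eq:Z}
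\end{align}
\end{theorem}

\begin{theorem}[Indicator bases]\label{thm:ind}
In place of \HXppp, suppose that
\begin{enumerate}
\item[\HK] both spaces are indicator spaces and, for some $\delta\ge1$, each cell $A$ of a space
with $n$ cells satisfies $\P(X^{(k)}_i\in A)\ge1/(\delta n)$.
\end{enumerate}
Then \eqref{eq:Y} and \eqref{eq:Z} hold with $\sigma^2=(C_0+4\rho_{k,i})2^{-k}$ and
\[
e_Y=\bar\cE(Y,k,i),\qquad
e_Z=\sum_j\bar\cE(Z,k-1,j)\,\Delta^{(k-1)}_j,\qquad
e_Z^*=2k\ln(2)\,e_Z+8qC_z^22^{-k}.
\]
\end{theorem}

Since $2^{-k}/\Delta\le1/c_X$, the terms in $\sigma^2$ carry no factor $1/\Delta$. The two
corrections announced in the introduction are the last term of \eqref{eq:Z} and the term
$\rho_{k,i}$ in $\sigma^2$.

\subsection{Proof of Theorems \ref{thm:gen} and \ref{thm:ind}}\label{sec:proof}

We condition on the clouds of levels below $k$, so that $z^{(k-1,M)}$ is deterministic. The bounds
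are affine in $e_Y,e_Z,e_Z^*$, so this conditioning can be removed at the end by taking
expectations. Abbreviate
\[
h=2^{-k},\quad t=t^{(k)}_i,\quad\tau=t^{(k-1)}_{\alpha(i)+1},\quad
\sX=X^{(k)}_i,\quad\xi=\Delta W^{(k)}_i/\Delta,
\]
and write $y,z,\hat y,\hat z$ for $y^{(k)}_i,z^{(k)}_i,y^{(k,M)}_i,z^{(k,M)}_i$. Note that
$\tau-t\le2C_Xh$, and that $\xi$ and all $\omega\in\cW$ are $\cF_\tau$-measurable. A superscript
$m$ marks the $m$-th simulation, and $\cX=\sigma(\sX^1,\dots,\sX^M)$. To treat both theorems at once,
define for $V\ge0$
\[
\br V=\operatorname{ess\,sup}\E[V|\sX]\quad\text{for Theorem \ref{thm:gen}},\qquad
\br V=\delta\,\E V\quad\text{for Theorem \ref{thm:ind}}.
\]

\step{Step 1 (the control variate is a projection).}
For square integrable $U$, let
\[
\Pi U=\sum_j\zeta_j\cdot\Delta W^{(k-1)}_j,\qquad
\zeta_j=\E_{t^{(k-1)}_j}[U\Delta W^{(k-1)}_j]/\Delta^{(k-1)}_j .
\]
Then $\E_\tau\Pi U=0$ and
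$\E_\tau(\Pi U)^2=\sum_j\E_\tau|\zeta_j|^2\Delta^{(k-1)}_j=\E_\tau[U\,\Pi U]$. By
Cauchy--Schwarz,
\begin{equation}\label{eq:contr}
\E_\tau(\Pi U)^2\le\E_\tau U^2 .
\end{equation}

\begin{lemma}\label{lem:proj}
Let $F'=\Phi(X^{r,x}_T)$ with $r\le t$, let $U,U'$ be bounded, and let $\omega\in\cW$. Then
\[
\E_t\big[\omega(U-\E_tU-\Pi U')^2\big]\le(24C_X^3+8C_X)h
+4\E_t\big[(1+\omega)(U-F')^2+\omega(U'-F')^2\big].
\]
\end{lemma}

\begin{proof}
Let $Z=Z^{r,x}$. By the It\^o isometry, the coefficients of $\Pi F'$ are the
$\tilde Z^{(k-1)}_j$. Hence $F'-\E_tF'-\Pi F'=A+B$, where $A=\int_t^\tau Z\cdot dW$, $\E_\tau B=0$
and, by Lemma~\ref{lem:apriori},
\[
\E_\tau B^2=\E_\tau\Lambda^{(k-1)}_\tau(Z)\le2C_Xh .
\]
Since $|Z|\le C_X$, It\^o's formula gives
$\E_tA^4\le6C_X^4\int_t^\tau(s-t)\,ds=3C_X^4(\tau-t)^2$. Therefore
$\E_t[\omega A^2]\le3C_X^2(\tau-t)\le6C_X^3h$. As $\omega$ and $A$ are $\cF_\tau$-measurable, we
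obtain $\E_t[\omega(A+B)^2]\le(6C_X^3+2C_X)h$. Now write
\[
U-\E_tU-\Pi U'=(A+B)+(U-F')-\E_t(U-F')-\Pi(U'-F').
\]
Bound the square of this sum by four times the sum of the squares. Use Jensen's inequality for
the third term and \eqref{eq:contr} for the fourth.
\end{proof}

The response of the first regression is $S=y(\sX)+R+D$, where
\[
R=F_k-\E_tF_k-\Pi F_{k-1},\qquad
D=\sum_j(z^{(k-1)}_j-z^{(k-1,M)}_j)(X^{(k-1)}_j)\cdot\Delta W^{(k-1)}_j .
\]
Here $\E_tR=0$, $\E_t[\xi R]=z(\sX)$ and $\E_\tau D=0$. We claim that, for all $\omega\in\cW$,
\begin{equation}\label{eq:mom}
\br{R^2}\le\delta C_0h,\qquad\br{\omega R^2}\le\delta\sigma^2,\qquad
\br{D^2}\le\delta e_Z,\qquad\br{\omega D^2}\le\delta e_Z^* .
\end{equation}
For $R$, apply Lemma~\ref{lem:proj} with $(F',U,U')=(F,F_k,F_{k-1})$. Under \HXppp\ the payoff $F_l$
does not depend on $l$, so it equals $F$ by \HXp(i), and the last term in the lemma vanishes. Under
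\HK, take expectations and use \HXp(i) and the definition of $\rho_{k,i}$.

For $D$, we have $\E_t[\omega D^2]=\E_t[\omega\Gamma]$ with
\[
\Gamma=\sum_j|(z^{(k-1)}_j-z^{(k-1,M)}_j)(X^{(k-1)}_j)|^2\Delta^{(k-1)}_j\le4qC_z^2 .
\]
For Theorem~\ref{thm:gen}, $\Gamma\le e_Z$. For Theorem~\ref{thm:ind}, $\E\Gamma=e_Z$ and
\eqref{eq:cut} applies. This proves \eqref{eq:mom}.

\step{Step 2 (a trace bound).}
Let $H$ be the projection matrix of either regression, and $K$ the dimension of its space. Suppose
that $H$ is measurable for a $\sigma$-algebra given which $\eta^1,\dots,\eta^M$ are independent and
centered. Since $H^\top H=H$ and the off-diagonal terms have mean zero,
\begin{equation}\label{eq:diag}
M\,\E\|H\eta\|_M^2=\E\sum_m\eta^m\cdot H_{mm}\eta^m .
\end{equation}

\begin{lemma}\label{lem:trace}
If $(\sX^m,\eta^m)$ are independent copies of a pair $(\sX,\eta)$, with $\eta$ not necessarily
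centered, then
\[
\E\sum_m\eta^m\cdot H_{mm}\eta^m\le K\sup_{|a|=1}\br{(a\cdot\eta)^2}.
\]
\end{lemma}

\begin{proof}
For Theorem~\ref{thm:gen}, condition on $\cX$ and diagonalize $H_{mm}$. The $m$-th term is at
most $\tr H_{mm}$ times the supremum, and the traces sum to at most $K$.

For Theorem~\ref{thm:ind}, an occupied cell $A$ contributes the average of $|\eta^m|^2$ over the
simulations in $A$. Conditioning on which simulations these are, the expected contribution is at most
$\E[|\eta|^2\,|\,\sX\in A]\le\delta n\,\E[|\eta|^2\1_A(\sX)]$. Sum over the cells, split
$|\eta|^2$ into its $p$ coordinates, and use $K=pn$.
\end{proof}

\step{Step 3 (the bound for $Y$).}
From now on $H$ belongs to the regression for $Y$, and $G$ to that for $Z$. Truncation can only
reduce the distance to $y$, so by Pythagoras' theorem
\[
\|y-\hat y\|_M^2\le\|y-Hy\|_M^2+\|H(R+D)\|_M^2 .
\]
The first term has mean at most $T_Y$, since $Hy$ is at least as close to $y$ as any fixed element of
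the space. By \eqref{eq:diag} and Lemma~\ref{lem:trace}, the second has mean at most
$2K_Y(\br{R^2}+\br{D^2})/M$. Now \eqref{eq:mom} gives \eqref{eq:Y}.

\step{Step 4 (a substitute for $\hat y$).}
The function $\hat y$ depends on the $\xi^m$. We compare it with a function $\bar y$ that is
independent of the cloud given $\cX$, and for which
\begin{equation}\label{eq:sub}
|\hat y-\bar y|(\sX^m)\le|(H\varepsilon)^m|,\qquad
\sup_{\omega\in\cW}\br{\omega\varepsilon^2}\le4\delta(\sigma^2+e_Y+e_Z^*).
\end{equation}
Here $(\sX^m,\xi^m,\varepsilon^m)$ will be i.i.d. There will also be a $\sigma$-algebra
$\cQ\subset\cX$ that determines $H$, and given which the pairs $(\xi^m,\varepsilon^m)$ are
independent and the $\varepsilon^m$ are centered.

For Theorem~\ref{thm:gen}, redraw each response independently from its conditional law given
$\sX^m$. Let $\bar y$ be the truncated fit to the new responses $S'$; it has the same law as
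$\hat y$. Take $\varepsilon=S-S'$ and $\cQ=\cX$. Then \eqref{eq:sub} holds because truncation is
$1$-Lipschitz and $\E[\omega\varepsilon^2|\sX]=\E[(\omega+1)(R+D)^2|\sX]$.

For Theorem~\ref{thm:ind}, let $\bar y$ be the best approximation of $y$ in $\cK_{Y,k,i}$. It is
given by the cell means of $y$, so $|\bar y|\le C_\Phi$. Also $T_Y\le e_Y$, because $\hat y$ lies
in the same space. Take $\varepsilon=S-\bar y(\sX)$ if $\sX$ lies in a cell of that space, and $\varepsilon=0$
otherwise. Let $\cQ$ record the cell, if any, of each $\sX^m$. Then \eqref{eq:sub} follows from
$H\varepsilon=HS-\bar y$ and $\varepsilon^2\le3\{R^2+D^2+(y-\bar y)^2(\sX)\}$.

\step{Step 5 (the bound for $Z$).}
With $b=(y-\bar y)(\sX)$, the response of the second regression is $z(\sX)+\eta_1+\eta_2+\eta_3$,
where
\[
\eta_1=\xi R-z(\sX),\qquad\eta_2=\xi(D+b),\qquad\eta_3=\xi\,(\bar y-\hat y)(\sX).
\]
As in Step 3, and since $G$ is a contraction,
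\begin{equation}\label{eq:three}
\cE(Z,k,i)\le T_Z+4\E\|G\eta_1\|_M^2+2\E\|G\eta_2\|_M^2+4\E\|\eta_3\|_M^2 .
\end{equation}
The variable $\eta_1$ is $\xi R$ minus its conditional mean given $\sX$. So \eqref{eq:diag},
Lemma~\ref{lem:trace} and \eqref{eq:mom} give
\[
M\,\E\|G\eta_1\|_M^2\le\delta K_Z\sigma^2/\Delta .
\]

Given $\cX$ and $\bar y$, the $\eta_2^m$ are independent and centered. In \eqref{eq:diag} the
products of $D$ and $b$ drop out because $\E_\tau D=0$. Hence
\[
M\,\E\|G\eta_2\|_M^2=\E\sum_m\{(D^m)^2+(b^m)^2\}\,\xi^m\cdot G_{mm}\xi^m
\le\delta K_Z(e_Z^*+e_Y)/\Delta .
\]
Indeed, the part with $D$ is bounded by Lemma~\ref{lem:trace} and \eqref{eq:mom}. For
Theorem~\ref{thm:gen}, the part with $b$ equals $\Delta^{-1}\E\sum_m(b^m)^2\tr G_{mm}$, which is at most
$K_Z\E|y-\bar y|_\infty^2/\Delta=K_Ze_Y/\Delta$. For Theorem~\ref{thm:ind}, it is at most
$\delta K_ZT_Y/\Delta$ by Lemma~\ref{lem:trace} applied to $\xi b$.

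Finally, by \eqref{eq:sub},
\[
M\,\E\|\eta_3\|_M^2\le\E\sum_m|\xi^m|^2\Big(\sum_nH_{mn}\varepsilon^n\Big)^2
=\E\sum_{m,n}H_{mn}^2|\xi^m|^2(\varepsilon^n)^2 .
\]
The mixed terms $\varepsilon^n\varepsilon^{n'}$, $n\ne n'$, vanish given $\cQ$, since one of $n,n'$
differs from $m$. For $m\ne n$, conditional independence lets us replace $|\xi^m|^2$ by its mean
$q/\Delta$. As $\sum_mH_{mn}^2=H_{nn}$, and $\Delta|\xi|^2$ is a sum of $q$ weights from $\cW$,
Lemma~\ref{lem:trace} and \eqref{eq:sub} yield
\[
M\,\E\|\eta_3\|_M^2\le\E\sum_nH_{nn}\Big(\frac q\Delta+|\xi^n|^2\Big)(\varepsilon^n)^2
\le\frac{8q\delta K_Y}{\Delta}(\sigma^2+e_Y+e_Z^*).
\]
Inserting the three bounds into \eqref{eq:three} proves \eqref{eq:Z}.\qed

\begin{remark}\label{rem:indep}
Suppose that the estimate of $y$ subtracted in the second regression is computed from a separate
cloud. Then it can itself serve as $\bar y$. Step 4 is not needed, $\eta_3=0$, and \eqref{eq:Z}
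holds without its last term.
\end{remark}

\begin{remark}
For a finite hierarchy obtained by subsampling one fine Euler scheme, \HXppp\ holds only up to the
finest level. Suppose merely that $X^{(k-1)}_j=X^{(k)}_{2j}$ for the given $k$ and all $j$, and let
$U_x=\Phi(X^{(k,i,x)}_{2^k})$. Then $F_{k-1}=F_k$. By \HXp(ii), $R$ is obtained by substituting
$x=\sX$ in the $\cG^{(k)}_i$-measurable field $U_x-\E U_x-\Pi U_x$. Apply Lemma~\ref{lem:proj} for
fixed $x$, with $F'=\Phi(X^{t,x}_T)$ and $U=U'=U_x$. This gives \eqref{eq:mom}, and so
Theorem~\ref{thm:gen}, with $\sigma^2=(C_0+4\rho')2^{-k}$, where
$\rho'=2^{k+1}\sup_{x,\omega}\E[\omega(U_x-\Phi(X^{t,x}_T))^2]$. As before, $\rho'=O(k)$ always, and
$\rho'=O(1)$ if \eqref{eq:L4} holds uniformly in the starting point.
\end{remark}

\subsection{Examples showing that the corrections are needed}\label{sec:ex}

Nothing in this section is used in the proof above. We take $d=q=T=1$, $x_0=0$, uniform grids, and
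Brownian motion as the forward process. Both examples satisfy all the general assumptions of \cite{BT},
with their parameter $\theta=1/2$. The letter $c$ denotes positive absolute constants.

\step{The term in $K_Y$.}
Simulate exactly, so that \HXppp\ holds, and take $\Phi=\sin$ and $k=i=1$. There is no control
variate, $\sX=W_{1/2}$, and $z(x)=e^{-1/4}\cos x$. For $8\le K\le M/2$, let $A$ be the interval
centered at $0$ with $\P(\sX\in A)=K/M$. Then $A\subset[-1,1]$, so $z\ge c_0:=e^{-1/4}\cos1$ on $A$.
For $Z$ use the single cell $A$. For $Y$ divide $A$ into $K$ cells of probability $1/M$.

Let $n$ be the number of points $\sX^m$ in $A$, let $\bar z$ be the average of $z$ over these
points, and let $\nu$ be the number of occupied $Y$-cells. The fit for $Y$ needs no truncation.
The untruncated fit $\psi$ for $Z$ on $A$ therefore satisfies, when $n>0$,
\[
\E[\psi|\cX]=\frac1n\sum_{\sX^m\in A}(1-H_{mm})z(\sX^m)\le\bar z-c_0\frac\nu n,
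\qquad\E[\psi^2|\cX]\le8 .
\]
We have $\nu\le K$, $\E\nu\ge(1-e^{-1})K$ and $\P(n>2K)\le1/K$. So the event
$\{\nu\ge K/2,\ n\le2K\}$ has probability at least $1/8$. On this event, the Paley--Zygmund inequality gives
$\bar z-\psi\ge c_0/8$ with conditional probability at least $c$. This gap survives truncation, because
$\bar z\ge c_0$. Moreover
$\E\|z-Gz\|_M^2\ge T_Z-\operatorname{Var}(z(\sX)|\sX\in A)/M\ge T_Z-1/M$. Pythagoras' theorem now gives
\[
\cE(Z,1,1)\ge T_Z+(cK-1)/M .
\]
For $K=M/2$, \HK\ holds with $\delta=2$ and $K_Z=1$. Theorems 3.7 and 3.9 of \cite{BT} both assert
$\cE(Z,1,1)\le T_Z+O(1/M)$, which fails as $M\to\infty$. Letting $K$ vary shows that the order
$K_Y/M$ of the last term in Theorem~\ref{thm:gen} cannot be improved.

\step{The term $\rho_{k,i}$.}
Take $\Phi=\cos$. Let the chain of level $k\ge1$ follow the Brownian increments, except that the
step from index $0$ is increased by $\pi$ on the event $E_k=\{\Delta W^{(k)}_0>a_k\sqrt h\}$. Here
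$a_k$ is chosen so that $\P(E_k)=h=2^{-k}$, whence $a_k^2\sim2k\ln2$. The modification has
probability $h$, so the mean-square assumptions hold uniformly in $k$. Take $i=0$ and constant bases,
so that $T_Y=T_Z=0$.

Whatever the control variate,
\[
\E_h[S-y(0)]=e^{-(1-h)/2}\cos X^{(k)}_1-y(0).
\]
For large $k$ this is at most $-1/2$ on $E_k\cap\{\Delta W^{(k)}_0\le1\}$. That event has
probability at least $h/2$, and $\xi^2\ge a_k^2/h$ on it. Also $z(0)\to0$ as $k\to\infty$. Hence
$\xi(S-y(0))$ has variance at least $ck$, and its mean $z(0)$ lies strictly inside the truncation
interval of \cite{BT}. Replacing $y(0)$ by $\hat y(0)$ changes its sample mean by $O_\P(1/M)$. The
central limit theorem and Fatou's lemma give
\[
\liminf_{M\to\infty}M\,\cE(Z,k,0)\ge ck .
\]
On the other hand, $\bar\cE(Y,k,0)\to0$ as $M\to\infty$. By the law of large numbers, we can also
make $e_Z\le4^{-k}$ by using fine equiprobable partitions and a large cloud at level $k-1$.
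Theorem 3.9 of \cite{BT} would then bound the lower limit by a constant independent of $k$. So
$\rho_{k,i}$ cannot be dropped, and its bound $O(k)$ is attained.

\section{Conclusion: Comparison with the original estimates}\label{sec:concl}

We read the random supremum norms in \cite[Theorem 3.7]{BT} under an expectation, and its
unspecified $\delta$ as $1$. The estimate \eqref{eq:Y} is then the estimate for $Y$ in Theorems 3.7
and 3.9 of \cite{BT}, up to the value of the model constant $C_0$.

Without its last term, and with $\rho_{k,i}$ bounded, \eqref{eq:Z} gives their estimates for $Z$, again
up to model constants. The inherited errors have the same coefficient $2\delta K_Z/(\Delta M)$,
and the weight $(T-t^{(k)}_i)^{\theta-1}$ is absent. If $K_Y\le K_Z$, the last term multiplies the
statistical error bound by at most $1+16q$. Thus Theorem 3.7 of \cite{BT} holds, up to constants,
whenever $K_Y=O(K_Z)$. So does their Theorem 3.9 if, in addition, $\rho_{k,i}$ is bounded. With
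a separate cloud as in Remark~\ref{rem:indep}, no condition on $K_Y$ is needed.

The examples correspond to two points in the original argument. Before Lemma 3.12 of \cite{BT}, the
responses for $Z$ are treated as conditionally independent, although all of them contain
$y^{(k,M)}_i$. In Step 3 of the proof of their Proposition 3.14, the increment $\Delta W^{(k)}_i$ is treated as
independent of the discretization error.

Neither correction affects the calibration behind the complexity estimate of \cite{BT}. There the
same cells are used for $Y$ and $Z$, the precision is $\epsilon\asymp2^{-k}$, and $M$ is at least of order
$kK_Z/\epsilon$. If $e_Y$ and $e_Z$ are $O(2^{-k})$, then $\sigma^2+e_Y+e_Z^*=O(k2^{-k})$ even for the
largest possible $\rho_{k,i}$. So \eqref{eq:Z} gives $\cE(Z,k,i)\le T_Z+O(\epsilon)$, as that
calibration requires.

\begin{thebibliography}{99}
\bibitem{AA} S. Alanko and M. Avellaneda. Reducing variance in the numerical solution of BSDEs.
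\emph{C. R. Math. Acad. Sci. Paris} 351 (2013), 135--138.
\bibitem{BT} D. Becherer and P. Turkedjiev. Multilevel approximation of backward stochastic
differential equations. arXiv:1412.3140, 2014.
\bibitem{BBS} D. Belomestny, C. Bender and J. Schoenmakers. True upper bounds for Bermudan
products via non-nested Monte Carlo. \emph{Math. Finance} 19 (2009), 53--71.
\bibitem{BZG} T. Ben Zineb and E. Gobet. Preliminary control variates to improve empirical
regression methods. \emph{Monte Carlo Methods Appl.} 19 (2013), 331--354.
\bibitem{BoT} B. Bouchard and N. Touzi. Discrete-time approximation and Monte-Carlo simulation of
backward stochastic differential equations. \emph{Stochastic Process. Appl.} 111 (2004), 175--206.
\bibitem{Gi} M. B. Giles. Multilevel Monte Carlo path simulation. \emph{Oper. Res.} 56 (2008),
607--617.
\bibitem{GLW} E. Gobet, J.-P. Lemor and X. Warin. A regression-based Monte Carlo method to solve
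backward stochastic differential equations. \emph{Ann. Appl. Probab.} 15 (2005), 2172--2202.
\bibitem{GT} E. Gobet and P. Turkedjiev. Linear regression MDP scheme for discrete backward
stochastic differential equations under general conditions. \emph{Math. Comp.} 85 (2016),
1359--1391.
\bibitem{GKKW} L. Gy\"orfi, M. Kohler, A. Krzy\.zak and H. Walk. \emph{A Distribution-Free Theory
of Nonparametric Regression}. Springer, 2002.
\bibitem{He} S. Heinrich. Multilevel Monte Carlo methods. In \emph{Large-Scale Scientific
Computing}, Lecture Notes in Comput. Sci. 2179, Springer, 2001, 58--67.
\bibitem{NR} W. K. Newey and J. M. Robins. Cross-fitting and fast remainder rates for
semiparametric estimation. arXiv:1801.09138, 2018.
\bibitem{Pa} G. Pag\`es. \emph{Numerical Probability}. Springer, 2018.
\bibitem{Zh} J. Zhang. A numerical scheme for BSDEs. \emph{Ann. Appl. Probab.} 14 (2004),
459--488.
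\end{thebibliography}

\end{document}
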